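\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools}

\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A Short Proof that Mixing Enhances Dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Enhanced dissipation, mixing, dissipation time.}

\begin{abstract}
  Feng and Iyer bounded the dissipation time of pulsed diffusions, and of the advection diffusion equation, in terms of the mixing rate of the underlying dynamics.
  We derive their bounds, with slightly smaller constants, by summing one elementary Hilbert space inequality along the solution.
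  The same inequality covers strong and weak mixing, in discrete and in continuous time.
\end{abstract}
\maketitle

\section{Introduction.}\label{s:intro}

Stirring moves the energy of a passive scalar to small scales, where even a weak diffusion removes it quickly.
Constantin, Kiselev, Ryzhik and Zlato\v s~\cite{CKRZ} characterized the steady flows for which this mechanism beats the diffusive time scale, and Wei~\cite{Wei} later gave a short resolvent proof of their theorem.
Feng and Iyer~\cite{FI} made the mechanism quantitative.
They bounded the \emph{dissipation time} of a map or a flow explicitly in terms of its mixing rate.
At about the same time Coti Zelati, Delgadino and Elgindi~\cite{CZDE} obtained sharper bounds for flows that mix polynomially or exponentially.

The existing proofs of such bounds work on one interval of time after another.
In~\cite{FI} one distinguishes at each stage whether the dissipation rate is large or small compared to the energy.
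When it is small, the solution is compared with the non-diffusive dynamics over a block of time, and the two kinds of blocks are then concatenated.
In~\cite{CZDE} one assumes that little energy is lost, selects a good starting time by two pigeonhole arguments, and reaches a contradiction.
The simplest treatment known to us is that of Cooperman, Iyer, Rowan and Son~\cite{CIRS}.
It concerns flows that mix from $\dot H^1$ to $\dot H^{-1}$, and allows the rate to depend on the initial time, which we do not.
It shows that a small fraction of the energy is lost within one mixing time, and then iterates this estimate.

Here we start the non-diffusive dynamics from \emph{every} time and add up the resulting inequalities.
Each error term is then controlled by the total energy ever dissipated, which is at most the initial energy.
This bounds the time integral of the energy directly.
There are no cases to distinguish, no good times to select, and no argument by contradiction.
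The results are the following.
\begin{enumerate}
  \item
    For pulsed diffusions we prove the bounds of~\cite{FI} for strongly and weakly mixing maps, with the constant $32$ in place of $34$ (Theorems~\ref{t:strong} and~\ref{t:weak}).
    The strongly mixing case is the main one.
    Its whole proof is Section~\ref{s:strong}, and it uses no outside result beyond the eigenfunction expansion of the Laplacian.
  \item
    For the advection diffusion equation we prove the two corresponding bounds of~\cite{FI}, with the constant $15$ in place of $18$ (Theorem~\ref{t:cts}).
    The estimate behind them also yields the rates of~\cite{CZDE}.
  \item
    For weakly mixing maps, a variant of the argument removes the dimension from the bound of~\cite{FI} (Proposition~\ref{p:nodim}).
\end{enumerate}
The other results of~\cite{FI}, such as the double exponential energy decay, are not revisited.

The individual ingredients are not new, and our contribution is the way they are combined.
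Splitting frequencies and comparing with the non-diffusive dynamics go back to~\cite{CKRZ}.
The one step estimates in~\eqref{e:step} appear in~\cite{FI}, and the use of the $\dot H^2$ norm in Section~\ref{s:cts} is taken from~\cite{CZDE}.
Inequality~\eqref{e:key} is of a kind familiar from uncertainty principles for pairs of projections~\cite{HJ}.
Deducing decay from a bound on the integrated energy is the method of Datko~\cite{Datko} and of Haraux and Komornik~\cite[Chapter~8]{Komornik}, and time averaged energies play a similar role in hypocoercivity~\cite{AAMN}.
We prove each of these ingredients in the form we need.

\subsection*{Plan of this paper.}
Section~\ref{s:results} contains the definitions and statements.
Pulsed diffusions are treated in Section~\ref{s:discrete} and flows in Section~\ref{s:cts}.
Appendix~\ref{s:nodim}, which is not used elsewhere, contains the improvement for weakly mixing maps.

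\section{Main Results.}\label{s:results}

Let $M$ be a closed, connected Riemannian manifold of dimension~$d$, and let $L^2_0$ be the space of mean zero functions in $L^2(M)$, with norm $\norm{\cdot}$ and inner product $\ip{\cdot,\cdot}$.
Fix an orthonormal basis $(e_j)$ of $L^2_0$ with $-\Delta e_j = \lambda_j e_j$ and $0 < \lambda_1 \leq \lambda_2 \leq \cdots$.
The norm of $\dot H^\alpha$ is given by $\norm{f}_\alpha^2 = \sum_j \lambda_j^\alpha \abs{\ip{f, e_j}}^2$.
Given $\lambda > 0$, we write $P$ for the orthogonal projection onto the span of those $e_j$ with $\lambda_j \leq \lambda$, and put $Q = I - P$.
For $\alpha \geq 0$ we then have
\begin{equation}\label{e:PQ}
  \norm{Pf}_\alpha \leq \lambda^{\alpha/2} \norm{Pf}
  \qquad\text{and}\qquad
  \norm{Qf}^2 \leq \frac{\norm{f}_1^2}{\lambda}\,.
\end{equation}
A \emph{rate function} is a decreasing function $h \colon (0,\infty) \to (0,\infty)$ that tends to~$0$ at infinity.

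\subsection{Pulsed Diffusions.}

Let $\varphi$ be a volume preserving diffeomorphism of $M$, so that $Uf = f \circ \varphi$ is unitary on $L^2_0$.
For $\nu > 0$ and $\theta_0 \in L^2_0$, the pulsed diffusion is the sequence
\begin{equation*}
  \theta_{n+1} = e^{\nu\Delta} U \theta_n \,.
\end{equation*}
Its dissipation time $\tau_d$ (see~\cite{FW,FI}) is the least $n \geq 1$ for which the operator $(e^{\nu\Delta}U)^n$ has norm less than $1/e$ on $L^2_0$.

\begin{definition}
  Let $h$ be a rate function.
  The map $\varphi$ is \emph{strongly $\alpha,\beta$ mixing with rate $h$} if
  \begin{equation*}
    \abs{\ip{U^n f, g}} \leq h(n) \norm{f}_\alpha \norm{g}_\beta
  \end{equation*}
  for all $n \geq 1$, $f \in \dot H^\alpha$ and $g \in \dot H^\beta$.
  It is \emph{weakly $\alpha,\beta$ mixing with rate $h$} if, for the same $n$, $f$ and $g$,
  \begin{equation*}
    \frac1n \sum_{k=0}^{n-1} \abs{\ip{U^k f, g}}^2 \leq h(n)^2 \norm{f}_\alpha^2 \norm{g}_\beta^2 \,.
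  \end{equation*}
\end{definition}

The main theorem is~\cite[Theorem~2.4]{FI}, in the following form.

\begin{theorem}\label{t:strong}
  Let $\alpha, \beta > 0$, let $\varphi$ be strongly $\alpha,\beta$ mixing with rate~$h$, and set
  \begin{equation}\label{e:H1}
    H_1(\nu) = \sup \Bigl\{ \lambda > 0 \Bigm| h\Bigl( \frac{1}{2\sqrt{\nu\lambda}} \Bigr) \leq \frac{\lambda^{-(\alpha+\beta)/2}}{2} \Bigr\}\,.
  \end{equation}
  Then for every $\nu > 0$,
  \begin{equation}\label{e:strong}
    \tau_d \leq 32 \max\Bigl\{ 1, \frac{1}{\nu H_1(\nu)} \Bigr\}\,.
  \end{equation}
  In particular, $\tau_d \leq 32/(\nu H_1(\nu))$ for all sufficiently small~$\nu$.
\end{theorem}

\begin{remark}\label{r:small}
  By monotonicity, the set in~\eqref{e:H1} is a nonempty interval with left endpoint~$0$.
  For fixed $R > 0$ it contains $R/\nu$ exactly when $2h(1/(2\sqrt R)) \leq (\nu/R)^{(\alpha+\beta)/2}$, which fails for small~$\nu$ and holds for large~$\nu$.
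  Hence $\nu H_1(\nu) \to 0$ as $\nu \to 0$, which gives the last assertion of the theorem, and $\nu H_1(\nu) \to \infty$ as $\nu \to \infty$.
  The bound in~\cite{FI} is written as $\tau_d \leq 34/(\nu H_1(\nu))$ and is proved there for sufficiently small~$\nu$.
  Since $\tau_d \geq 1$, it cannot hold for large~$\nu$, and this is the reason for the maximum in~\eqref{e:strong}.
\end{remark}

Evaluating $H_1$ for small $\nu$, as in~\cite[Corollary~2.5]{FI}, gives $\tau_d \leq C \nu^{-(\alpha+\beta)/(\alpha+\beta+p)}$ when $h(t) = ct^{-p}$, and $\tau_d \leq C\abs{\ln \nu}^2$ when $h$ decays exponentially.

The bound under weak mixing involves the rank $N(\lambda)$ of~$P$.
Weyl's law~\cite{MP} states that $N(\lambda)/\lambda^{d/2}$ has a finite limit $c_M > 0$ as $\lambda \to \infty$.
As $N(\lambda) = 0$ for $\lambda < \lambda_1$, we may fix $\tilde c = \tilde c(M)$ such that
\begin{equation}\label{e:weyl}
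  N(\lambda) \leq \tilde c \lambda^{d/2} \qquad\text{for all } \lambda > 0\,.
\end{equation}
The next result corresponds to~\cite[Theorem~2.7]{FI}.

\begin{theorem}\label{t:weak}
  Let $\alpha, \beta \geq 0$, let $\varphi$ be weakly $\alpha,\beta$ mixing with rate~$h$, and set
  \begin{equation*}
    H_2(\nu) = \sup \Bigl\{ \lambda > 0 \Bigm| h\Bigl( \frac{1}{2\sqrt{\nu\lambda}} \Bigr) \leq \frac{\lambda^{-(d+2\alpha+2\beta)/4}}{2\sqrt{\tilde c}} \Bigr\}\,.
  \end{equation*}
  Then~\eqref{e:strong} holds with $H_2$ in place of $H_1$.
  In particular, $\tau_d \leq 32/(\nu H_2(\nu))$ for all sufficiently small~$\nu$.
\end{theorem}

\subsection{The Advection Diffusion Equation.}

Let $u$ be a smooth, time dependent, divergence free vector field on~$M$, and assume that $L = \norm{\nabla u}_{L^\infty(\mathbb R \times M)}$ is finite.
We consider mean zero solutions of
\begin{equation}\label{e:ad}
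  \partial_t \theta + u \cdot \nabla \theta = \nu \Delta \theta \,.
\end{equation}
Now $\tau_d$ is the infimum of all $\tau > 0$ such that $\norm{\theta(s+\tau)} \leq \norm{\theta(s)}/e$ for every initial time~$s$ and all initial data $\theta(s) \in L^2_0$.
The flow of $u$ is defined by $\partial_t \varphi_{s,t} = u(\varphi_{s,t}, t)$ and $\varphi_{s,s} = \mathrm{Id}$.

\begin{definition}
  The field $u$ is \emph{strongly $\alpha,\beta$ mixing with rate $h$} if
  \begin{equation*}
    \abs{\ip{f \circ \varphi_{t,t+m}, g}} \leq h(m) \norm{f}_\alpha \norm{g}_\beta
  \end{equation*}
  for all $t \in \mathbb R$, $m > 0$, $f \in \dot H^\alpha$ and $g \in \dot H^\beta$.
  It is \emph{weakly $\alpha,\beta$ mixing with rate $h$} if instead
  \begin{equation*}
    \frac1m \int_0^m \abs{\ip{f \circ \varphi_{t,t+r}, g}}^2 \, dr \leq h(m)^2 \norm{f}_\alpha^2 \norm{g}_\beta^2 \,.
  \end{equation*}
\end{definition}

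Following~\cite{FI}, when $h$ is invertible we let $H_3(\nu)$ and $H_4(\nu)$ be the suprema of those $\lambda$ for which
\begin{equation}\label{e:H34}
  \frac{\lambda e^{4Lm}}{m} \leq \frac{L^2}{2\nu}\,,
\end{equation}
where $m = h^{-1}\bigl(\frac12 \lambda^{-(\alpha+\beta)/2}\bigr)$ for $H_3$, and $m = h^{-1}\bigl(\frac{1}{2\sqrt{\tilde c}} \lambda^{-(d+2\alpha+2\beta)/4}\bigr)$ for~$H_4$.
Only values of $\lambda$ for which $m$ is defined and positive are considered.

\begin{theorem}\label{t:cts}
  Let $\alpha, \beta \geq 0$ and $\nu, \lambda, m > 0$.
  Suppose that either
  \begin{enumerate}
    \item $u$ is strongly $\alpha,\beta$ mixing with rate $h$, and $h(m) \leq \frac12 \lambda^{-(\alpha+\beta)/2}$, or
    \item $u$ is weakly $\alpha,\beta$ mixing with rate $h$, and $h(m) \leq \frac{1}{2\sqrt{\tilde c}} \lambda^{-(d+2\alpha+2\beta)/4}$.
  \end{enumerate}
  Then
  \begin{equation}\label{e:cts}
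    \tau_d \leq \frac{14}{\nu\lambda} + 6(m + Lm^2)\,.
  \end{equation}
  Consequently, $\tau_d \leq 15/(\nu H_3(\nu))$ for strongly mixing fields, and $\tau_d \leq 15/(\nu H_4(\nu))$ for weakly mixing ones.
\end{theorem}

The last sentence gives Theorems~2.16 and~2.19 of~\cite{FI}.%
\footnote{The hypothesis of the latter theorem reads ``strongly'' in the arXiv version, but its proof and its corollary concern weak mixing.}
Estimate~\eqref{e:cts} says more.
In the strongly mixing case, taking $\lambda < \min\{H_1(\nu), 1/\nu\}$ and $m = (\nu\lambda)^{-1/2}$ shows that flows obey~\eqref{e:strong} with $20 + 6L$ in place of $32$.
This recovers the polynomial and logarithmic rates of~\cite{CZDE}.

\begin{remark}
  As $\nu \to 0$ both $H_2(\nu)$ and $H_4(\nu)$ tend to infinity, so the bounds involving them use~\eqref{e:weyl} only for large~$\lambda$.
  For small $\nu$ one may therefore take any $\tilde c > c_M$, as in~\cite[Remark~2.8]{FI}.
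\end{remark}

\section{Dissipation Bounds for Pulsed Diffusions.}\label{s:discrete}

The idea is that the low frequency part of $\theta_n$ has two options over the next $k$ steps of the map~$U$.
It can stay at low frequencies, which mixing limits, or it can move to high frequencies, which must be paid for in dissipated energy.
All series below converge, because $\norm{\theta_n} \leq e^{-\nu\lambda_1 n} \norm{\theta_0}$.

\subsection{The Strongly Mixing Case.}\label{s:strong}

We use two lemmas, neither of which assumes any mixing.

\begin{lemma}\label{l:sum}
  For every $\lambda > 0$ and every integer $k \geq 0$,
  \begin{equation*}
    \sum_{n \geq 1} \norm{\theta_n}^2
      \leq \sum_{n \geq 1} \norm{P U^k P \theta_n}^2
        + \Bigl( \frac{7}{2\nu\lambda} + 3k^2 \Bigr) \norm{\theta_0}^2 \,.
  \end{equation*}
\end{lemma}

\begin{lemma}\label{l:datko}
  If $K$ is an integer such that $\sum_{n \geq 0} \norm{\theta_n}^2 \leq K \norm{\theta_0}^2$ for all $\theta_0 \in L^2_0$, then $\tau_d \leq 3K$.
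\end{lemma}

We first deduce the theorem from them.

\begin{proof}[Proof of Theorem~\ref{t:strong}]
  Fix $0 < \lambda < \min\{H_1(\nu), 1/\nu\}$, and let $m = \lfloor (\nu\lambda)^{-1/2} \rfloor$.
  Since $m \geq 1/(2\sqrt{\nu\lambda})$, the mixing assumption, \eqref{e:PQ} and~\eqref{e:H1} give
  \begin{equation*}
    \abs{\ip{U^m Pf, Pg}} \leq h(m) \lambda^{(\alpha+\beta)/2} \norm{f} \norm{g} \leq \tfrac12 \norm{f}\norm{g}\,.
  \end{equation*}
  Thus $\norm{P U^m P} \leq 1/2$.
  Apply Lemma~\ref{l:sum} with $k = m$, and absorb the first term on the right into the left side.
  As $m^2 \leq 1/(\nu\lambda)$, this yields
  \begin{equation}\label{e:total}
    \sum_{n \geq 1} \norm{\theta_n}^2 \leq \frac{26}{3\nu\lambda} \norm{\theta_0}^2\,.
  \end{equation}
  Lemma~\ref{l:datko}, with $K = \lceil 1 + 26/(3\nu\lambda) \rceil$, gives $\tau_d \leq 6 + 26/(\nu\lambda) \leq 32/(\nu\lambda)$.
  Now let $\lambda$ increase to $\min\{H_1(\nu), 1/\nu\}$.
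\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:sum}]
  Let $V$ be unitary, and let $f, g \in L^2_0$.
  By Pythagoras' theorem, $\norm{f}^2 = \norm{Qf}^2 + \norm{PVPf}^2 + \norm{QVPf}^2$.
  Since $QVPf = Q\bigl( g - VQf - (g - Vf) \bigr)$, it follows that
  \begin{equation}\label{e:key}
    \norm{f}^2 \leq \norm{PVPf}^2 + 4\norm{Qf}^2 + 3\norm{Qg}^2 + 3\norm{g - Vf}^2 \,.
  \end{equation}
  We take $V = U^k$, $f = \theta_n$, $g = \theta_{n+k}$, and sum over $n \geq 1$.
  It remains to bound the sums of the last three terms.

  Put $r_n = \theta_n - U\theta_{n-1}$.
  For $x \geq 0$, both $2xe^{-2x}$ and $(1 - e^{-x})^2$ are at most $1 - e^{-2x}$.
  Expanding $U\theta_{n-1}$ in the basis $(e_j)$ and taking $x = \nu\lambda_j$ therefore gives
  \begin{equation}\label{e:step}
    \max\bigl\{ 2\nu \norm{\theta_n}_1^2 ,\ \norm{r_n}^2 \bigr\} \leq \norm{\theta_{n-1}}^2 - \norm{\theta_n}^2 \,.
  \end{equation}
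  The right side telescopes, so by~\eqref{e:PQ},
  \begin{equation}\label{e:budget}
    \sum_{n \geq 1} \norm{Q\theta_n}^2 \leq \frac{\norm{\theta_0}^2}{2\nu\lambda}
    \qquad\text{and}\qquad
    \sum_{n \geq 1} \norm{r_n}^2 \leq \norm{\theta_0}^2 \,.
  \end{equation}
  The two terms of~\eqref{e:key} with $Qf$ and $Qg$ thus contribute at most $7\norm{\theta_0}^2/(2\nu\lambda)$.
  Finally, $\theta_{n+k} - U^k\theta_n = \sum_{j=1}^k U^{k-j} r_{n+j}$, and hence
  \begin{equation*}
    \sum_{n \geq 1} \norm{\theta_{n+k} - U^k\theta_n}^2
      \leq k \sum_{j=1}^k \sum_{n \geq 1} \norm{r_{n+j}}^2
      \leq k^2 \norm{\theta_0}^2 \,. \qedhere
  \end{equation*}
\end{proof}

Since $\norm{\theta_n}$ decreases, the hypothesis of Lemma~\ref{l:datko} gives $n\norm{\theta_n}^2 \leq K\norm{\theta_0}^2$ at once, and so $\tau_d \leq 8K$.
The following argument serves only to improve this constant.

\begin{proof}[Proof of Lemma~\ref{l:datko}]
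  Let $S_n = \sum_{j \geq n} \norm{\theta_j}^2$.
  The hypothesis, applied to the initial data $\theta_n$, reads $S_n \leq K(S_n - S_{n+1})$, or $S_{n+1} \leq (1 - 1/K) S_n$.
  Therefore
  \begin{equation*}
    K \norm{\theta_{3K}}^2 \leq S_{2K} \leq (1 - 1/K)^{2K} K \norm{\theta_0}^2\,,
  \end{equation*}
  and $(1 - 1/K)^K < 1/e$.
\end{proof}

\subsection{The Weakly Mixing Case.}

The only change is that we average over the lag~$k$.

\begin{proof}[Proof of Theorem~\ref{t:weak}]
  Fix $0 < \lambda < \min\{H_2(\nu), 1/\nu\}$, and let $m = \lfloor (\nu\lambda)^{-1/2} \rfloor$.
  By weak mixing, \eqref{e:PQ}, \eqref{e:weyl} and the definition of $H_2$,
  \begin{align*}
    \frac1m \sum_{k=0}^{m-1} \norm{PU^kPf}^2
      &= \sum_{\lambda_j \leq \lambda} \frac1m \sum_{k=0}^{m-1} \abs{\ip{U^k Pf, e_j}}^2
    \\
      &\leq N(\lambda) h(m)^2 \lambda^{\alpha+\beta} \norm{f}^2
      \leq \tfrac14 \norm{f}^2 \,.
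  \end{align*}
  Averaging Lemma~\ref{l:sum} over $0 \leq k < m$ gives~\eqref{e:total}, and we conclude as before.
  The argument of Remark~\ref{r:small} shows that $\nu H_2(\nu) \to 0$ as $\nu \to 0$.
\end{proof}

\section{Dissipation Bounds for the Advection Diffusion Equation.}\label{s:cts}

In continuous time sums become integrals, and $\nu\Delta\theta$ takes the place of~$r_n$.
Let $\theta$ solve~\eqref{e:ad} for $t \geq 0$.
Then $\frac{d}{dt}\norm{\theta}^2 = -2\nu\norm{\theta}_1^2$, so $\norm{\theta}$ decays exponentially and
\begin{equation}\label{e:energy}
  \int_0^\infty \norm{\theta}_1^2 \, dt \leq \frac{\norm{\theta(0)}^2}{2\nu}\,.
\end{equation}
Transport from time $t$ to time $t + r$ is given by the unitary operator $V_{t,r} f = f \circ \varphi_{t,t+r}^{-1}$, whose adjoint is composition with $\varphi_{t,t+r}$.
The counterpart of Lemma~\ref{l:sum} is the following.

\begin{lemma}\label{l:int}
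  For all $\lambda, m > 0$ and $0 \leq r \leq m$,
  \begin{equation*}
    \int_m^\infty \norm{\theta(t)}^2 \, dt
      \leq \int_m^\infty \norm{P V_{t,r} P \theta(t)}^2 \, dt
      + \Bigl( \frac{7}{2\nu\lambda} + \frac{3Lm^2}{2} + \frac{3m}{4} \Bigr) \norm{\theta(0)}^2 \,.
  \end{equation*}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:cts}]
  Under the first assumption,
  \begin{equation*}
    \abs{\ip{V_{t,m}Pf, Pg}} = \abs{\ip{(Pg) \circ \varphi_{t,t+m}, Pf}} \leq \tfrac12 \norm{f}\norm{g}\,,
  \end{equation*}
  and we use Lemma~\ref{l:int} with $r = m$.
  Under the second,
  \begin{equation*}
    \frac1m \int_0^m \norm{PV_{t,r}Pf}^2 \, dr
      = \sum_{\lambda_j \leq \lambda} \frac1m \int_0^m \abs{\ip{e_j \circ \varphi_{t,t+r}, Pf}}^2 \, dr
      \leq \tfrac14 \norm{f}^2\,,
  \end{equation*}
  and we average Lemma~\ref{l:int} over $r \in [0,m]$.
  Either way the first term on the right is at most a quarter of the left side.
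  Absorbing it, and adding $\int_0^m \norm{\theta}^2 \, dt \leq m\norm{\theta(0)}^2$, we obtain
  \begin{equation*}
    \int_0^\infty \norm{\theta}^2 \, dt \leq K \norm{\theta(0)}^2\,,
    \qquad\text{where}\quad
    K = \frac{14}{3\nu\lambda} + 2(m + Lm^2)\,.
  \end{equation*}
  The assumptions are invariant under translation in time.
  Hence $S(t) = \int_t^\infty \norm{\theta}^2$ satisfies $S \leq -KS'$ for all $t \geq 0$, and
  \begin{equation*}
    K\norm{\theta(3K)}^2 \leq S(2K) \leq e^{-2} S(0) \leq e^{-2} K \norm{\theta(0)}^2\,.
  \end{equation*}
  The same holds from any other initial time, so $\tau_d \leq 3K$, which is~\eqref{e:cts}.

  If $\lambda$ and $m$ also satisfy~\eqref{e:H34}, then the inequality $e^{4y} \geq 8(y^2 + y^3)$ with $y = Lm$ gives $1/(\nu\lambda) \geq 16(m + Lm^2)$.
  Thus $\tau_d \leq 15/(\nu\lambda)$, and taking the supremum over~$\lambda$ proves the last assertion.
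\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:int}]
  By density and homogeneity we may assume that $\theta(0)$ is smooth and has norm~$1$.
  Use~\eqref{e:key} with $V = V_{t,r}$, $f = \theta(t)$ and $g = \theta(t+r)$, and integrate over $t \geq m$.
  By~\eqref{e:PQ} and~\eqref{e:energy}, the terms with $Qf$ and $Qg$ contribute at most $7/(2\nu\lambda)$.

  For the last term, \eqref{e:ad} gives $\partial_r \bigl( \theta(t+r) \circ \varphi_{t,t+r} \bigr) = \nu (\Delta\theta(t+r)) \circ \varphi_{t,t+r}$.
  Hence $\norm{\theta(t+r) - V_{t,r}\theta(t)} \leq \nu \int_t^{t+r} \norm{\Delta\theta}$, and by the Cauchy--Schwarz inequality,
  \begin{equation}\label{e:drift}
    \int_m^\infty \norm{\theta(t+r) - V_{t,r}\theta(t)}^2 \, dt
      \leq m^2 \nu^2 \int_m^\infty \norm{\Delta\theta}^2 \, dt \,.
  \end{equation}
  Testing~\eqref{e:ad} against $-\Delta\theta$, and using $\int_M u \cdot \nabla \abs{\nabla\theta}^2 = 0$, we find
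  \begin{equation*}
    \frac12 \frac{d}{dt} \norm{\theta}_1^2 + \nu\norm{\Delta\theta}^2 \leq L \norm{\theta}_1^2 \,.
  \end{equation*}
  Multiply this by $\min\{t/m, 1\}$ and integrate by parts in time.
  Together with~\eqref{e:energy}, this gives
  \begin{equation*}
    \nu^2 \int_m^\infty \norm{\Delta\theta}^2 \, dt
      \leq \nu \Bigl( L + \frac{1}{2m} \Bigr) \int_0^\infty \norm{\theta}_1^2 \, dt
      \leq \frac{L}{2} + \frac{1}{4m}\,.
  \end{equation*}
  Inserting this in~\eqref{e:drift} completes the proof.
\end{proof}

\appendix
\section{A Dimension Free Bound for Weakly Mixing Maps.}\label{s:nodim}

A pulsed diffusion repeats the same map at every step, so one can also take a Fourier transform in time, as in the resolvent arguments of Burq and Zworski~\cite{BZ} and Wei~\cite{Wei}.
This avoids the factor $N(\lambda)$ in the proof of Theorem~\ref{t:weak}.
In this appendix functions are complex valued, including those in the definition of weak mixing.

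\begin{proposition}\label{p:nodim}
  Let $\alpha, \beta \geq 0$ with $\alpha + \beta > 0$.
  If $\varphi$ is weakly $\alpha,\beta$ mixing with rate $h$, then~\eqref{e:strong} holds, with $H_1$ given by~\eqref{e:H1}.
\end{proposition}

For $h(t) = ct^{-p}$, this replaces the exponent $(d + 2\alpha + 2\beta)/(d + 2\alpha + 2\beta + 2p)$ of $1/\nu$ in~\cite[Corollary~2.9]{FI} by $(\alpha+\beta)/(\alpha+\beta+p)$.

\begin{proof}
  Choose $\lambda$ and $m$ as in the proof of Theorem~\ref{t:strong}, and let $f \in L^2_0$ and $\abs{z} = 1$.
  By weak mixing and~\eqref{e:PQ}, there is some $0 \leq k < m$ with $\abs{\ip{U^k Pf, Pf}} \leq \frac12 \norm{Pf}^2$.
  Expanding $\norm{(z^k - U^k)Pf}^2$ gives the first inequality in
  \begin{equation*}
    \norm{Pf} \leq \norm{(z^k - U^k) Pf} \leq m \norm{(z - U) f} + 2\norm{Qf}\,,
  \end{equation*}
  and writing $Pf = f - Qf$ gives the second.
  Therefore
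  \begin{equation*}
    \norm{f}^2 \leq 2m^2 \norm{(z - U) f}^2 + 9\norm{Qf}^2\,.
  \end{equation*}
  Apply this to $f = \sum_{n \geq 1} z^{-n}\theta_n$, for which $(z - U)f = \theta_1 + \sum_{n \geq 1} z^{-n} r_{n+1}$, and average over the unit circle.
  Parseval's identity and~\eqref{e:budget} yield
  \begin{equation*}
    \sum_{n \geq 1} \norm{\theta_n}^2
      \leq \Bigl( 4m^2 + \frac{9}{2\nu\lambda} \Bigr) \norm{\theta_0}^2
      \leq \frac{17}{2\nu\lambda} \norm{\theta_0}^2\,.
  \end{equation*}
  This implies~\eqref{e:total}, and the proof ends as for Theorem~\ref{t:strong}.
\end{proof}

\end{document}
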